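\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\na}{\mathfrak a}
\newcommand{\coh}{\operatorname{H}}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}

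\title{The class of a Lagrangian plane in a manifold of Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Lagrangian projective spaces in hyper-K\"ahler manifolds of generalized Kummer type. Assuming that the class of a line has negative square, we give a closed formula for the cohomology class of such a subvariety, in every dimension. The line need not be primitive.
\end{abstract}
\maketitle

\section{Introduction}

The generalized Kummer variety $\Kum_n(A)$ of an abelian surface $A$ parametrizes the subschemes of length $n$ whose points add up to zero. It has dimension $2n-2$. For $n\ge3$ its deformations, the manifolds of Kummer type, form one of the two known infinite series of compact hyper-K\"ahler manifolds \cite{Bea}. The other series consists of the manifolds of $K3^{[n]}$-type. A \emph{Lagrangian plane} in such a manifold is a submanifold of half the dimension which is isomorphic to a projective space. These are the centres of the simplest flops. \\

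Hassett and Tschinkel proposed to describe Lagrangian planes in terms of cohomology \cite{HT10}. The problem is to express the class of the plane through the class of a line in it. For $K3^{[n]}$-type it was solved for $n=2,3,4$ in \cite{HT09,HHT,BJ}. Bakker classified the primitive line classes \cite{Bak}. Song conjectured a formula for all $n$ \cite{Song}, which Oberdieck proved for planes with a primitive line \cite{Obe}. For Kummer type, Hassett and Tschinkel found the class in dimension four \cite{HT13}, and we know of no formula in higher dimension. The extra difficulty is a group $\Gamma\simeq(\ZZ/n)^4$ of automorphisms which fixes all divisor classes and all Chern classes, but moves the class of the plane. \\

We solve this problem in all dimensions for planes whose line has negative square. Let $X$ be of Kummer type and of dimension $2n-2$. For a Lagrangian plane $P\subset X$, let $h$ be its hyperplane class, $\Gamma_P\subset\Gamma$ its stabilizer, and $L\in\coh^2(X;\QQ)$ the class dual to a line under the Beauville--Bogomolov form $q$. We write $[x]_j$ for the part of $x$ in $\coh^{2j}$, and $\coh^*(X)_\chi$ for the eigenspace of a character $\chi$ of $\Gamma$.

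\begin{thm*}[\ref{tw:main}]
Suppose that $q(L)<0$. For every character $\chi$ of $\Gamma/\Gamma_P$, of order $d(\chi)$, exactly one class $u_\chi\in\coh^{2(n-n/d(\chi))}(X)_\chi$ restricts to $(-h)^{n-n/d(\chi)}$ on $P$. We have
$$[P]=\frac1n\sum_{\chi}u_\chi\cdot\Big[\big(e^{L}\sqrt{\td_X}\big)^{1/d(\chi)}\Big]_{n/d(\chi)-1}\,.$$
The sum has $n^2$ terms.
\end{thm*}

The classes $u_\chi$ are explicit. Each lies in a one-dimensional space, which on $\Kum_n(A)$ is spanned by a combination of strata of the Hilbert--Chow map. It depends on $P$ only through a factor of absolute value one (Corollary \ref{cor:norm}). The term of the trivial character is the counterpart of Song's formula.

\begin{thm*}[\ref{tw:orbit} and \ref{tw:inv}]
Suppose that $q(L)<0$. Then $q(L)=-n/2$, the plane has $n^2$ translates under $\Gamma$, and the sum of their classes is
$$n\cdot\big[e^L\sqrt{\td_X}\big]_{n-1}\,.$$
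\end{thm*}

The value $-n/2$ is the one predicted in \cite{HT10}. The hypothesis $q(L)<0$ holds for every plane contracted by a birational morphism of projective varieties, by the Hodge index theorem. In dimension four it holds for all planes \cite{HT13}. We do not prove that it is automatic in higher dimension. We make no primitivity assumption, and Example \ref{ex:nonprim} shows that non-primitive lines do occur. \\

The proof has three steps. As in \cite{Bak}, we deform $X$ to a moduli space of stable objects in which the plane is contracted at a wall. Translating a subobject and the quotient independently, we identify the plane with a space of extensions of two semihomogeneous objects. Next we find the invariant part of $[P]$ from the Hodge--Riemann relations, using a property of $\sqrt{\td_X}$ due to Beckmann and Markman \cite{Bec1,Bec2,Mar2}. Finally, a computation with Nakajima's operators identifies the eigenspace of a character of order $d$ with the invariant cohomology of a smaller variety $\Kum_{n/d}$. This last step follows the pattern of the endoscopic decomposition for Higgs bundles \cite{HaTh}. A different description of these eigenspaces is given in \cite{NW}. \\

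Sections \ref{s:Kummer}--\ref{s:moduli} collect the background on manifolds of Kummer type, Nakajima's operators and stable objects. In Section \ref{s:planes} we determine the orbit of a plane. Section \ref{s:inv} computes the invariant part of its class, and Section \ref{s:eigen} describes the remaining eigenspaces. The results are combined in Section \ref{s:formula}. An arithmetic lemma is proved in the appendix.

\section{Manifolds of Kummer type}\label{s:Kummer}

Cohomology has complex coefficients unless stated otherwise. Throughout, $X$ is of Kummer type and of dimension $2n-2$, with $n\ge3$.

\subsection{The quadratic form and the group action}
The form $q$ on $\coh^2(X;\RR)$ has signature $(3,4)$. The Riemann--Roch formula \cite{Nie} reads
\begin{equation}\label{eq:RR}
\int_Xe^\omega\td_X=n\binom{q(\omega)/2+n-1}{n-1}\,,\qquad\omega\in\coh^2(X)\,.
\end{equation}
Its leading term is the Fujiki relation $\int_X\omega^{2n-2}=n\,(2n-3)!!\,q(\omega)^{n-1}$.

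The automorphisms acting trivially on $\coh^2$ deform together with $X$ \cite{HT13}. For $\Kum_n(A)$ they form the group $A[n]\rtimes\{\pm1\}$ \cite{BNS}. We let $\Gamma$ be the subgroup corresponding to $A[n]$. It is generated by the elements of order greater than two. We denote by $x_\chi$ the component of a class $x$ in $\coh^*(X)_\chi$, and by $x^\Gamma$ its invariant component. The spaces $\coh^*(X)_\chi$ and $\coh^*(X)_{\chi^{-1}}$ are complex conjugate and Poincar\'e dual to each other.

\begin{df}
For $L\in\coh^2(X)$ and a divisor $d$ of $n$ we set
$$\Theta_d(L)=\Big[\big(e^{L}\sqrt{\td_X}\big)^{1/d}\Big]_{n/d-1}\,.$$
\end{df}

\subsection{The Looijenga--Lunts--Verbitsky algebra}\label{s:LLV}
Let $\widetilde{\coh}=\RR\mathbf e\oplus\coh^2(X;\RR)\oplus\RR\mathbf f$, where $\mathbf e,\mathbf f$ are isotropic, orthogonal to $\coh^2$, and $q(\mathbf e,\mathbf f)=-1$. The Lefschetz operators and their duals generate an action of $\mathfrak{so}(\widetilde{\coh})$ on $\coh^*(X;\RR)$ \cite{LL,Ver}. The cup product with $\omega\in\coh^2$ corresponds to
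$$\mathbf e\mapsto\omega\,,\qquad\mu\mapsto q(\omega,\mu)\mathbf f\,,\qquad\mathbf f\mapsto0\,.$$
The grading operator, centred at the middle degree, acts on $\mathbf e,\coh^2,\mathbf f$ by $-2,0,2$.

The subalgebra $\mathfrak{so}(\coh^2)$ acts by derivations, commutes with $\Gamma$ and annihilates the Chern classes. Hence $\operatorname{Spin}(\coh^2)$ acts by graded ring automorphisms which commute with $\Gamma$ and preserve the Chern classes and the integral.

\begin{thm}[\cite{Bec1,Bec2,Mar2}]\label{tw:atomic}
Every element of $\mathfrak{so}(\widetilde{\coh})$ which annihilates $\mathbf e+\frac n4\mathbf f$ also annihilates $\sqrt{\td_X}$.
\end{thm}

\subsection{Lagrangian planes}
Let $P\simeq\PP^{n-1}$ be a Lagrangian plane and $\ell$ a line in it. The class $L$ is defined by $q(L,\omega)=\omega\cdot\ell$. The normal bundle of $P$ is $\Omega_P$, so
\begin{equation}\label{eq:restr}
[P]^2=(-1)^{n-1}n\,,\qquad L_{|P}=q(L)\,h\,,\qquad\sqrt{\td_X}_{\,|P}=\Big(\frac{h/2}{\sinh(h/2)}\Big)^n\,.
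\end{equation}
The coefficient of $h^{r-1}$ in $\big(h/(e^h-1)\big)^r$ is $(-1)^{r-1}$. Therefore
\begin{equation}\label{eq:ThetaP}
\Theta_d(L)_{|P}=(-h)^{n/d-1}\qquad\text{if }q(L)=-n/2\,.
\end{equation}

\section{Nakajima operators}\label{s:Nak}

Let $A^{[n]}$ be the Hilbert scheme of $n$ points, $\mathcal Z\subset A^{[n]}\times A$ the universal subscheme, and $s:A^{[n]}\to A$ the sum map. In this section $n\ge1$ is arbitrary. We have $\Kum_n(A)=s^{-1}(0)$ and $A^{[n]}=(\Kum_n(A)\times A)/A[n]$. Thus the classes restricted from $A^{[n]}$ are exactly the $A[n]$-invariant classes. For $\gamma\in\coh^*(A)$ and $k\ge0$ let
$$G_k(\gamma)=\pr_{1*}\big(\ch_{k+2}(\OO_{\mathcal Z})\cdot\pr_2^*\gamma\big)\in\coh^*(A^{[n]})\,.$$
Nakajima's operators $\na_j(\gamma)$ act on $\bigoplus_n\coh^*(A^{[n]})$ \cite{Nak}. We use the convention in which $j<0$ gives the creation operators, $\na_0=0$, and $[\na_j(\gamma),\na_k(\gamma')]=-j\,\delta_{j+k,0}\int_A\gamma\gamma'$.

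\begin{thm}[\cite{LQW1,LQW2}]\label{tw:LQW}
The classes $G_k(\gamma)$ generate the ring $\coh^*(A^{[n]})$. Multiplication by $G_k(\gamma)$ is the operator
$$-\frac1{(k+2)!}\sum_{j_1+\dots+j_{k+2}=0}:\!\na_{j_1}\cdots\na_{j_{k+2}}\!:(\Delta_*\gamma)\,,$$
where $\Delta:A\to A^{k+2}$ is the diagonal and the colons denote normal ordering.
\end{thm}

For $n\ge3$ the space $\coh^2(\Kum_n(A))$ is spanned by $G_1(1)$ and the classes $G_0(\gamma)$ with $\gamma\in\coh^2(A)$. We have \cite{Bea}
\begin{equation}\label{eq:BB}
q\big(G_0(\gamma)+c\,G_1(1)\big)=\gamma^2-2nc^2\,.
\end{equation}
For $n=2$ these classes span the invariant part of $\coh^2$ of the Kummer surface, and their intersection form is twice \eqref{eq:BB}.

\begin{ex}\label{ex:model}
Let $A=E\times E'$ be a product of elliptic curves and identify $E$ with $E\times0$. The linear system $|n\cdot0|$ on $E$ is a Lagrangian plane in $\Kum_n(A)$. The universal divisor is a section of $\OO(1)\boxtimes\OO_E(n\cdot 0)$, which gives $G_0(\gamma)\cdot\ell=\gamma\cdot[E]$ and $G_1(1)\cdot\ell=-n$. Hence
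$$L=G_0([E])+\tfrac12G_1(1)\,,\qquad q(L)=-n/2\,.$$
\end{ex}

\section{Moduli spaces of stable objects}\label{s:moduli}

Let $v(E)\in\coh^{ev}(A;\ZZ)$ be the Mukai vector of $E\in D^b(A)$ and $(\,,)$ the Mukai pairing. The abelian fourfold $B=A\times\hat A$ acts on $D^b(A)$ by translations and tensor products. Let $\alb(E)$ be the pair consisting of the determinants of $E$ and of its Fourier--Mukai transform. It is additive on exact triangles, and
$$\alb(\beta E)=\alb(E)+\varphi_{v(E)}(\beta)\,,\qquad\beta\in B\,.$$
Here $\varphi_u$ is a homomorphism from $B$ to an abelian fourfold, linear in $u$. On first homology it is given by Clifford multiplication on $u$, see \cite{Yos1,Mar1} and the appendix.

We use the stability conditions $\sigma$ constructed in \cite{Bri}. They are preserved by $B$. The kernel of the central charge on the real algebraic Mukai lattice is negative definite. Two semistable objects of the same phase are \emph{S-equivalent} if they have the same stable factors, with multiplicities.

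\begin{thm}[\cite{Yos1,MYY,BM,Yos2,Mar1}]\label{tw:moduli}
Let $v$ be a primitive Mukai vector with $(v,v)=2n\ge6$, and let $\sigma$ be generic.
\begin{enumerate}
\item The moduli space $M_\sigma(v)$ is smooth and projective. A fibre $K=K_\sigma(v)$ of $\alb$ is of Kummer type, and the Mukai homomorphism $\theta:v^\perp\to\coh^2(K;\ZZ)$ is an isometry. The action of $\ker\varphi_v$ on $K$ identifies this group with $\Gamma$.
\item Every hyper-K\"ahler manifold birational to $K$ is isomorphic to some $K_{\sigma'}(v)$.
\item Let $\pi$ be the contraction of $K$, with connected fibres, defined by a big and nef rational class. There is $\sigma_0$ in the closure of the chamber of $\sigma$ such that $\pi$ maps a connected closed subvariety to a point if and only if its objects are S-equivalent for $\sigma_0$. The S-equivalence classes are closed in $M_\sigma(v)$.
\end{enumerate}
\end{thm}

\begin{pro}[\cite{Muk,MYY,FLZ}]\label{pro:semihom}
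Let $F$ be a stable object whose Mukai vector $w$ is isotropic. Then $w$ is primitive and the $B$-orbit of $F$ is an abelian surface $A_w$. A Fourier--Mukai equivalence, possibly twisted, takes the objects of this orbit to the skyscraper sheaves on $A_w$. Simple semihomogeneous bundles are stable for every $\sigma$.
\end{pro}

In particular, iterated extensions of objects of the orbit may be treated as sheaves of finite length on $A_w$.

\section{The orbit of a plane}\label{s:planes}

\begin{thm}\label{tw:orbit}
Let $P\subset X$ be a Lagrangian plane with $q(L)<0$. Then $q(L)=-n/2$, the group $\Gamma_P$ has order $n^2$, and $[P]\cdot[gP]=0$ for $g\in\Gamma\setminus\Gamma_P$.
\end{thm}

The pair $(X,P)$ deforms over the locus where $L$ stays of type $(1,1)$ \cite{Voi}. The plane deforms uniquely because $\coh^0(\Omega_P)=0$. So $\Gamma_P$ is constant in a connected family, and it suffices to prove the theorem for one deformation. We need three lemmas.

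\begin{lemma}\label{lem:deform}
The pair $(X,P)$ deforms to a pair $(K_\sigma(v),P')$ such that some big and nef rational class on $K_\sigma(v)$ vanishes on $P'$.
\end{lemma}
\begin{proof}
After a first deformation, all rational $(1,1)$-classes on $X$ are multiples of $L$. Every curve then has class a positive multiple of $\ell$. By \cite{Bou}, a class in the positive cone is K\"ahler as soon as it is positive on $\ell$. Since $q(L)<0$, the positive cone contains a class $\omega\perp L$. Fix $\epsilon>0$ such that $\omega-\epsilon L$ is K\"ahler.

The K\"ahler cone of any deformation is a chamber cut out of the positive cone by wall classes. These are integral $(1,1)$-classes whose squares are negative and bounded below \cite{Mon,AV}. Consider the positive three-spaces spanned by the period plane and $\omega-tL$, for $0\le t\le\epsilon$. Only finitely many integral classes of bounded square are orthogonal to a three-space in a compact neighbourhood of this family. Those which are not multiples of $L$ are not of type $(1,1)$ on $X$, hence not on nearby deformations $X'$.

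Let $\omega'\perp L$ be a real $(1,1)$-class on $X'$ close to $\omega$. Then $\omega'-\epsilon L$ is K\"ahler, and the classes $\omega'-tL$ with $0<t\le\epsilon$ lie on no wall. Thus $\omega'$ is nef.

Rational period planes are dense in the period domain of $L^\perp$. So we may take $X'$ with a transcendental lattice $T$ of rank two, and $\omega'$ rational. Then $X'$ is projective and $\omega'$ is big. The lattice $\coh^2(X';\ZZ)$ has a natural primitive embedding into the Mukai lattice $U^{\oplus4}$. The complement of $T$ there has signature $(2,4)$ and a discriminant group with at most two generators. Hence it has a summand $U$ \cite[Corollary 1.13.5]{Nik}. By \cite{MW}, this condition implies that $X'$ is birational to some $K_\sigma(v)$. Theorem \ref{tw:moduli}(2) finishes the proof.
\end{proof}

From now on let $P\subset K=K_\sigma(v)$ be as in the lemma. Take $\pi$ and $\sigma_0$ from Theorem \ref{tw:moduli}(3). Subobjects and factors are taken in the abelian category of $\sigma_0$-semistable objects of the phase of $v$. The objects $E_x$, $x\in P$, are S-equivalent and strictly semistable. They form a family over $P$, because the Brauer group of $P$ is trivial.

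\begin{lemma}\label{lem:translate}
Suppose that over a dense open set $P^\circ\subset P$ we have a family of exact sequences
$$0\to E'_x\to E_x\to E''_x\to0\,,\qquad\Hom(E'_x,E''_x)=0\,,$$
with both ends nonzero. Then all stable factors of $E'_x$ have the same Mukai vector, and it is isotropic. The same holds for $E''_x$.
\end{lemma}
\begin{proof}
We also have $\Hom(E''_x,E'_x)=0$, since $E_x$ has only scalar endomorphisms. Let $v',v''$ be the Mukai vectors of the two ends. Let $D$ be the identity component of
$$\{(\beta',\beta'')\in B\times B\mid\varphi_{v'}(\beta')+\varphi_{v''}(\beta'')=0\}\,.$$
It has dimension at least four. On a Zariski neighbourhood of $P^\circ\times0$ in $P^\circ\times D$ there are no nonzero maps between $\beta'E'_x$ and $\beta''E''_x$ in either direction. By Serre duality, the spaces $\Ext^1(\beta''E''_x,\beta'E'_x)$ form a vector bundle there. Let $Y$ be the open subset of its total space where the extension is $\sigma$-stable. By the definition of $D$ we obtain a morphism $f:Y\to K$. The given sequences define a section $i:P^\circ\to Y$ over $0\in D$, and $f\circ i$ is the inclusion.

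Let $\tau$ be the symplectic form of $K$. The variety $Y$ is birational over $D$ to $D\times\PP^N$, and $K$ is projective. So $f^*\tau$ extends to a regular form on $D\times\PP^N$, and is therefore pulled back from a constant form on $D$. In particular, the tangent space to $i(P^\circ)$ lies in its kernel. Thus the image of $df$ at $i(x)$ is orthogonal to the Lagrangian subspace $T_xP$, and so is contained in it. It follows that $f^*\tau$ vanishes at $i(x)$, hence everywhere. The closure of $f(Y)$ is irreducible, isotropic and contains $P$. Therefore it equals $P$.

Let $F'$ be a stable factor of $E'_x$. We have shown that for general $(\beta',\beta'')\in D$ the object $\beta'F'$ is one of the finitely many factors of $E_x$. Applying $\alb$, we see that $\varphi_{v(F')}$ vanishes on $\pr_1D$. Likewise $\varphi_{v(F'')}$ vanishes on $\pr_2D$ for every factor $F''$ of $E''_x$. By Proposition \ref{pro:Cl}, each projection of $D$ has dimension at most two, and so exactly two.

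Every integral combination $u$ of the vectors $v(F')$ now has $\dim\ker\varphi_u>0$, so it is isotropic. The real span of these vectors is totally isotropic. It meets the kernel of the central charge trivially, and the central charge maps it to a real line. Hence the vectors are positive multiples of each other. They are primitive by Proposition \ref{pro:semihom}, so they are equal. The argument for $E''_x$ is the same.
\end{proof}

\begin{lemma}\label{lem:two}
There are stable objects $F_1,F_2$ with primitive isotropic Mukai vectors $w_1,w_2$ such that $v=w_1+w_2$ and $P=\PP\Ext^1(F_2,F_1)$.
\end{lemma}
\begin{proof}
Let $F_1$ be a stable subobject of the general $E_x$. Let $E'_x$ be the largest subobject all of whose factors are isomorphic to $F_1$. It is obtained by iterating the evaluation map $\Hom(F_1,E_x)\otimes F_1\to E_x$ and passing to the quotient, so it varies in a family over an open set. It is proper because $v$ is primitive. The quotient $E''_x$ has no subobject $F_1$, so Lemma \ref{lem:translate} applies. We obtain $v=aw_1+bw_2$, where $w_1=v(F_1)$ and all factors of $E''_x$ have class $w_2$. The vectors $w_1,w_2$ are independent since $(v,v)>0$.

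Let $F_2$ be a stable quotient of the general $E''_x$. Apply Lemma \ref{lem:translate} to the largest quotient of $E_x$ all of whose factors are isomorphic to $F_2$. Its kernel has the factor $F_1$, hence no factor of class $w_2$. Thus all factors of $E''_x$ are isomorphic to $F_2$. Put $k=(w_1,w_2)$, so that $n=abk$ and $\gcd(a,b)=1$. We have to show that $a=b=1$.

Let $Z\subset K$ be the set of all $\sigma$-stable extensions $0\to E'\to E\to E''\to0$, where $E'$ is built from $a$ copies of $F_1$ and $E''$ from $b$ copies of $F_2$. By Proposition \ref{pro:semihom}, such objects $E'$ and $E''$ are parametrized by varieties of pairs of commuting nilpotent matrices. These varieties are irreducible \cite{Bar}, and $\Ext^1(E'',E')$ has constant dimension $n$. So $Z$ is irreducible. It contains a dense subset of $P$ and lies in a fibre of $\pi$. The fibres of $\pi$ have dimension at most $n-1$ \cite{Kal}. Therefore $Z\subset P$.

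Suppose that $ab>1$. We treat the case $a>b$; in the other case one reverses all arrows. Curvilinear modules form an open subset of the commuting nilpotent pairs. So we can choose $E\in Z$ with $E'=\OO/(y,x^a)$ in suitable local coordinates on $A_{w_1}$. Consider the flat families
$$E'_{t,c}=\OO/\big(y-cx(x-t),\ x^{a-1}(x-t)\big)\,,\qquad T_t=\OO/\big(y^a,\ x^a(x-t)\big)\,.$$
The spaces $\Ext^1(E'',E'_{t,c})$ have constant dimension. Hence $E$ deforms to $\sigma$-stable extensions $E_{t,c}$ of $E''$ by $E'_{t,c}$, for small $t$ and $c$. The module $E'_{t,c}$ is a quotient of $T_t$, so $\dim\Hom(T_t,E_{t,c})\ge a$.

For small $t\ne0$, consider the closed subset of $M_\sigma(v)$ formed by the objects $N$ which are S-equivalent to $E_{t,0}$ and satisfy $\dim\Hom(T_t,N)\ge a$. It has an irreducible component $V_t$ of positive dimension through $E_{t,0}$:
\begin{itemize}
\item If $a\ge3$, the objects $E_{t,c}$ are pairwise non-isomorphic as $c$ varies. Indeed, $E_{t,c}$ determines $E'_{t,c}$, whose tangent direction at the origin is $y=-ctx$.
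\item If $a=2$, then $b=1$ and $k=n/2\ge2$. The module $E'_{t,0}$ is a sum of two distinct skyscrapers. Varying the extension class gives an open subset of $\PP^{k-1}\times\PP^{k-1}$.
\end{itemize}
The map $\alb$ is constant on $V_t$ and $\varphi_v$ is an isogeny. So we can choose $\beta_t\in B$ tending to zero such that $\beta_tV_t\subset K$. The map $\pi$ contracts $\beta_tV_t$ to a point, which tends to $\pi(P)$.

Let $N$ be a limit point of the sets $\beta_tV_t$ as $t\to0$. Then $N$ is S-equivalent to $E$, and $\dim\Hom(T_0,N)\ge a$ by semicontinuity. Every map $T_0\to N$ lands in the largest subobject of $N$ built from $F_1$. As $T_0$ is cyclic, this subobject has length at least $a$. Hence $N\in Z\subset P$.

Thus $\beta_tV_t$ lies in any given neighbourhood of $P$ for small $t$. The normal bundle of $P$ is negative. By Grauert's criterion \cite{Gra}, a compact irreducible subvariety of positive dimension in a small neighbourhood of $P$ is contained in $P$. But the objects of $\beta_tV_t$ have three non-isomorphic stable factors, and those of $P$ have two. This contradiction gives $a=b=1$.

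The only proper nonzero subobject of a non-split extension of $F_2$ by $F_1$ is $F_1$. For $\sigma$ close to $\sigma_0$, all these extensions are therefore $\sigma$-stable, since one of them is. We obtain a bijective morphism $\PP\Ext^1(F_2,F_1)\to P$, which is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tw:orbit}]
By Lemmas \ref{lem:deform} and \ref{lem:two} we may assume that $P$ carries a universal extension
$$0\to\OO(1)\boxtimes F_1\to\mathcal E\to\OO\boxtimes F_2\to0\,,\qquad(w_1,w_2)=n\,.$$
Thus $\theta(u)\cdot\ell=\pm(u,w_1)$ for $u\in v^\perp$, with a fixed sign. It follows that $L=\pm\theta(w_1-w_2)/2$ and $q(L)=-n/2$.

An element $g\in\ker\varphi_v$ takes $P$ to $\PP\Ext^1(gF_2,gF_1)$. This plane equals $P$ if $g$ fixes both $F_i$, and is disjoint from $P$ otherwise. The stabilizer of $F_i$ in $B$ has dimension two and is contained in $\ker\varphi_{w_i}$. By Proposition \ref{pro:Cl}(2) the two groups are equal. Hence $\Gamma_P=\ker\varphi_{w_1}\cap\ker\varphi_{w_2}$, which has order $n^2$ by Proposition \ref{pro:Cl}(3).
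\end{proof}

\begin{ex}\label{ex:nonprim}
Let $H$ be a polarization on $A$ with $H^2=4$. Let $F_1$ be a simple semihomogeneous bundle with $w_1=(2,3H,9)$ and let $F_2=\OO_A[1]$. Then $v=(1,3H,9)$ and $n=9$. For the central charge $(e^{zH},-)$ the two objects have the same phase when $z$ lies on the semicircle with diameter $[0,3/2]$. On one side of this wall their extensions form a Lagrangian plane $\PP^8$. Since $w_1-w_2=3\cdot(1,H,3)$, every integral class has degree divisible by $3$ on its lines.
\end{ex}

\section{The invariant part}\label{s:inv}

\begin{thm}\label{tw:inv}
Let $P\subset X$ be a Lagrangian plane with $q(L)<0$. Then
$$[P]^\Gamma=\tfrac1n\,\Theta_1(L)\,.$$
\end{thm}

We show that the difference has square zero and lies in a space where the intersection form is definite. Let
$$\mathcal V_L=\{x\in\coh^{2n-2}(X;\RR)\mid\omega x=0\text{ for all }\omega\in L^\perp\subset\coh^2(X;\RR)\}\,.$$

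\begin{lemma}\label{lem:HR}
If $q(L)<0$, then $(-1)^{n-1}\int_Xx^2>0$ for all nonzero $x\in\mathcal V_L$.
\end{lemma}
\begin{proof}
The space $L^\perp$ contains a positive three-space. The real spin group acts transitively on positive three-spaces. So we may assume that $x$ is annihilated by a K\"ahler class, by the symplectic form $\tau$ and by $\bar\tau$. Multiplication by $\tau$ is injective on $\coh^{i,j}$ for $i<n-1$, and multiplication by $\bar\tau$ is injective for $j<n-1$. Thus $x$ is primitive of type $(n-1,n-1)$. The claim is the Hodge--Riemann relation.
\end{proof}

\begin{lemma}\label{lem:Theta}
Let $L$ be a real class with $q(L)=-n/2$. Then
$$\Theta_1(L)\in\mathcal V_L\,,\qquad\int_X\Theta_1(L)^2=(-1)^{n-1}n\,.$$
\end{lemma}
\begin{proof}
Put $y=e^L\sqrt{\td_X}$. The exponential of $L$ takes $\mathbf e+\frac n4\mathbf f$ to
$$\mathbf e+L+\Big(\frac{q(L)}2+\frac n4\Big)\mathbf f=\mathbf e+L\,.$$
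Let $\mathfrak s_t\subset\mathfrak{so}(\widetilde{\coh})$ be the annihilator of $t\mathbf e+L$. It depends continuously on $t\in\RR$. By Theorem \ref{tw:atomic}, $\mathfrak s_1$ annihilates $y$. Conjugating by the grading, we see that $\mathfrak s_t$ annihilates $\sum_jt^{-j}[y]_j$ for $t>0$.

Let $t$ tend to zero. Then $\mathfrak s_0$ annihilates the highest nonzero component of $y$. The algebra $\mathfrak s_0$ contains the grading operator, so this component is $[y]_{n-1}=\Theta_1(L)$. It also contains multiplication by every $\omega\in L^\perp$, which gives the first claim. As $y$ vanishes above the middle degree, \eqref{eq:RR} gives
\[\int_X\Theta_1(L)^2=\int_Xy^2=\int_Xe^{2L}\td_X=n\binom{-1}{n-1}\,.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tw:inv}]
Classes in $L^\perp$ restrict to zero on $P$, so $[P]$ and $[P]^\Gamma$ lie in $\mathcal V_L$. Theorem \ref{tw:orbit} and formulas \eqref{eq:restr} and \eqref{eq:ThetaP} give
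$$\int_X\big([P]^\Gamma\big)^2=\frac{(-1)^{n-1}}n\,,\qquad\int_X[P]^\Gamma\cdot\Theta_1(L)=\int_P\Theta_1(L)=(-1)^{n-1}\,.$$
By Lemma \ref{lem:Theta}, the class $[P]^\Gamma-\frac1n\Theta_1(L)$ lies in $\mathcal V_L$ and has square
$$(-1)^{n-1}\Big(\frac1n-\frac2n+\frac1n\Big)=0\,.$$
It vanishes by Lemma \ref{lem:HR}.
\end{proof}

\section{The other eigenspaces}\label{s:eigen}

Fix a character $\chi$ of $\Gamma$ of order $d$, and put $r=n/d$.

\begin{thm}\label{tw:eigen}
The space $\coh^{2(n-r)}(X)_\chi$ is spanned by one nonzero class $u$, and
$$\coh^*(X)_\chi=u\cdot\coh^*(X)^\Gamma\,.$$
There is a constant $c\ne0$ such that for every $L\in\coh^2(X)$ with $q(L)=-n/2$ we have
\begin{equation}\label{eq:key}
u\bar u\cdot\Theta_d(L)=c\cdot L^{n-r}\,\Theta_1(L)\,.
\end{equation}
\end{thm}

The statement is invariant under deformation. So in this section $X=\Kum_n(A)$ with $A=E\times E'$, as in Example \ref{ex:model}. Choose a cyclic subgroup $C\subset E$ of order $d$. Let $p:A\to A_0=A/C$ be the quotient map and $E_0=E/C$. Taking preimages of subschemes gives an embedding
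$$\iota:A_0^{[r]}\to A^{[n]}\,.$$
The universal subschemes correspond under pullback. In K-theory, the tangent bundle of the Hilbert scheme is $-R\pr_{1*}R\mathcal Hom(\mathcal I_{\mathcal Z},\mathcal I_{\mathcal Z})$ \cite{EGL}. The projection formula therefore gives
\begin{equation}\label{eq:iota}
\iota^*G_k(\gamma)=G_k(p_*\gamma)\,,\qquad\iota^*\ch(TA^{[n]})=d\cdot\ch(TA_0^{[r]})\,.
\end{equation}
Let $W\subset A^{[n]}$ be the closure of the set of subschemes which have length $d$ at each of $r$ distinct points.

\begin{lemma}\label{lem:Wick}
For all $\alpha\in\coh^*(A^{[n]})$ we have
$$\int_{A^{[n]}}[W]^2\cdot\alpha=\pm d^{2r}\int_{A_0^{[r]}}\iota^*\alpha\,,$$
where the sign does not depend on $\alpha$.
\end{lemma}
\begin{proof}
By Theorem \ref{tw:LQW} we may assume that $\alpha=G_{k_1}(\gamma_1)\cdots G_{k_m}(\gamma_m)$ with homogeneous $\gamma_i$. We have $[W]=\na_{-d}(1)^r|0\rangle/r!$, and the unit of $\coh^*(A_0^{[r]})$ is $\na_{-1}(1)^r|0\rangle/r!$. Up to fixed signs and the common factor $r!^{-2}$, the two integrals are
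$$\big\langle0\big|\na_d(1)^r\prod_iG_{k_i}(\gamma_i)\,\na_{-d}(1)^r\big|0\big\rangle\,,\qquad
\big\langle0\big|\na_1(1)^r\prod_iG_{k_i}(p_*\gamma_i)\,\na_{-1}(1)^r\big|0\big\rangle\,.$$

Substitute the formula of Theorem \ref{tw:LQW} and move all annihilation operators to the right. Each expression becomes a sum over graphs with $2r$ univalent vertices and $m$ inner vertices, of valences $k_i+2$. An edge records a commutator of $\na_j$ with $\na_{-j}$. It has the label $j>0$ and contributes the factor $-j$. At an inner vertex the signed labels add up to zero. At a univalent vertex the label is $d$ in the first sum and $1$ in the second. The combinatorial factors, and the signs coming from odd classes, depend only on the unlabelled graph and the parities of the $\gamma_i$.

Contracting two diagonal classes along one edge gives a diagonal class, and closing a cycle multiplies by the Euler class of the surface. The Euler class of an abelian surface is zero, so only forests contribute. Consider a tree in the forest with set $I$ of inner vertices. It contributes $\int_A\prod_{i\in I}\gamma_i$ to the first sum. Since $p^*p_*=d$, its contribution to the second sum is
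$$\int_{A_0}\prod_{i\in I}p_*\gamma_i=d^{|I|-1}\int_A\prod_{i\in I}\gamma_i\,.$$

Cutting an edge of a forest shows that its label is a signed sum of labels at univalent vertices. In the first sum all labels are therefore divisible by $d$, and division by $d$ is a bijection onto the labelled forests of the second sum. A forest with $t$ trees has $m+2r-t$ edges. The ratio of the corresponding terms is thus $d^{m+2r-t}/d^{m-t}=d^{2r}$.
\end{proof}

A point of $W\cap X$ has cycle $d(x_1+\dots+x_r)$, where $x=\sum x_i$ lies in $A[d]$. This splits $W\cap X$ into disjoint closed subvarieties $W_x$. An element $g\in A[n]$ takes $W_x$ to $W_{x+rg}$. Write $\chi(g)=\psi(rg)$ for a character $\psi$ of $A[d]$, and put
$$u=\sum_{x\in A[d]}\psi(x)^{-1}[W_x]\in\coh^{2(n-r)}(X)_\chi\,.$$

The variety $\iota^{-1}(X)$ is a disjoint union of translates of $\Kum_r(A_0)$. Let $P$ be the plane of Example \ref{ex:model}. Choose a line bundle of degree $r$ on $E_0$ whose pullback is $\OO_E(n\cdot0)$. Its linear system $P_0$ is embedded by $\iota$ as a linear subspace of $P$ of dimension $r-1$. Let $Y\simeq\Kum_r(A_0)$ be the component of $\iota^{-1}(X)$ containing $P_0$.

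\begin{cor}\label{cor:uu}
There is $c_0\ne0$ such that $\int_Xu\bar u\,\alpha=c_0\int_Y\alpha$ for all $\alpha\in\coh^*(X)^\Gamma$.
\end{cor}
\begin{proof}
The variety $W$ is invariant under translations, so $[W]_{|X}=\sum_x[W_x]$. By disjointness,
$$u\bar u=\sum_x[W_x]^2=[W]^2_{|X}\,.$$
Extend $\alpha$ to $A^{[n]}$ and apply Lemma \ref{lem:Wick} to $\alpha\cdot s^*[pt]$. All components of $\iota^{-1}(X)$ give the same integral.
\end{proof}

\begin{lemma}\label{lem:dim}
We have $\dim\coh^*(X)_\chi=\dim\coh^*(Y)^{A_0[r]}$.
\end{lemma}
\begin{proof}
For a partition $\lambda=(\lambda_1,\dots,\lambda_l)$ let $A_\lambda=\{x\in A^l\mid\sum\lambda_ix_i=0\}$. Let $\Aut\lambda$ be the group permuting its equal parts. Up to shifts of degree, the decomposition theorem for the Hilbert--Chow map \cite{GS} gives a $\Gamma$-equivariant isomorphism
$$\coh^*(X)\simeq\bigoplus_{|\lambda|=n}\coh^*(A_\lambda)^{\Aut\lambda}\,.$$
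Let $e=\gcd(\lambda)$. The components of $A_\lambda$ are indexed by $\sum(\lambda_i/e)x_i\in A[e]$. The group $\Gamma$ permutes them through the surjection $A[n]\to A[e]$, and the kernel acts trivially on cohomology. So $\chi$ occurs in the summand of $\lambda$ exactly when $d$ divides $e$. Its multiplicity is then $\dim\coh^*(A_\lambda^0)^{\Aut\lambda}$, where $A^0_\lambda$ is the identity component. This number is unchanged when $\lambda$ is replaced by $\lambda/d$ and $A$ by $A_0$. Now compare with the same decomposition for $Y$ and the trivial character.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tw:eigen}]
By Theorem \ref{tw:LQW} and \eqref{eq:iota}, restriction maps $\coh^*(X)^\Gamma$ onto $\coh^*(Y)^{A_0[r]}$. By Corollary \ref{cor:uu} and Poincar\'e duality on $Y$, the pairing $\int_Xu\bar u\,\alpha\beta$ on $\coh^*(X)^\Gamma$ has rank $\dim\coh^*(Y)^{A_0[r]}$. This bounds the dimension of $u\cdot\coh^*(X)^\Gamma$ from below. The first assertion follows from Lemma \ref{lem:dim}.

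The group $\operatorname{Spin}(\coh^2(X))$ acts transitively on the quadric $q(L)=-n/2$. It fixes $u$ and $\bar u$, since each spans a one-dimensional representation. It is therefore enough to prove \eqref{eq:key} for the class $L$ of Example \ref{ex:model}. By \eqref{eq:iota},
$$L_{|Y}=d\cdot L_0\,,\qquad L_0=G_0([E_0])+\tfrac12G_1(1)\,,\qquad\Theta_d(L)_{|Y}=\big[e^{L_0}\sqrt{\td_Y}\big]_{r-1}\,.$$
For $\alpha\in\coh^{2r-2}(X)^\Gamma$ we obtain
$$\int_Y\Theta_d(L)\,\alpha=r\int_{P_0}\alpha\,.$$
For $r\ge3$ this is Theorem \ref{tw:inv} for $P_0\subset Y$. For $r=2$ it follows from the degrees computed in Example \ref{ex:model}, since the intersection form is twice \eqref{eq:BB}. For $r=1$ it is trivial. By Corollary \ref{cor:uu},
$$\int_Xu\bar u\,\Theta_d(L)\,\alpha=c_0\,r\int_{P_0}\alpha\,.$$
On the other hand, Theorem \ref{tw:inv} for $P\subset X$ gives
$$\int_XL^{n-r}\Theta_1(L)\,\alpha=n\int_PL^{n-r}\alpha=n\Big(-\frac n2\Big)^{n-r}\int_{P_0}\alpha\,.$$
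Both sides of \eqref{eq:key} are $\Gamma$-invariant, so it follows by Poincar\'e duality.
\end{proof}

\section{Formula for the class of a plane}\label{s:formula}

\begin{thm}\label{tw:main}
Let $X$ be of Kummer type and of dimension $2n-2\ge4$. Let $P\subset X$ be a Lagrangian plane with $q(L)<0$. For each of the $n^2$ characters $\chi$ of $\Gamma/\Gamma_P$, of order $d(\chi)$, there is a unique class $u_\chi\in\coh^{2(n-n/d(\chi))}(X)_\chi$ which restricts to $(-h)^{n-n/d(\chi)}$ on $P$. We have
$$[P]=\frac1n\sum_\chi u_\chi\cdot\Theta_{d(\chi)}(L)\,.$$
\end{thm}
\begin{proof}
By Theorem \ref{tw:orbit}, $q(L)=-n/2$ and $\Gamma/\Gamma_P$ has order $n^2$. If a character $\chi$ of $\Gamma$ is nontrivial on $\Gamma_P$, then $[P]_\chi=0$. Let $\chi$ be trivial on $\Gamma_P$, and let $d$, $r$, $u$ and $c$ be as in Theorem \ref{tw:eigen}. Theorem \ref{tw:orbit} gives
\begin{equation}\label{eq:norm}
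\int_P[P]_\chi=\frac1{n^4}\sum_{g\in\Gamma}\chi(g)^{-1}[gP]\cdot[P]=\frac{(-1)^{n-1}}n\,.
\end{equation}
Write $\bar u_{|P}=\kappa\cdot L^{n-r}_{|P}$ with $\kappa\in\CC$. For an invariant class $\alpha$, Theorems \ref{tw:inv} and \ref{tw:eigen} imply that
$$\int_X[P]_\chi\,\bar u\alpha=\kappa\int_PL^{n-r}\alpha=\frac\kappa n\int_X\Theta_1(L)L^{n-r}\alpha=\frac\kappa{nc}\int_Xu\,\Theta_d(L)\,\bar u\alpha\,.$$
The classes $\bar u\alpha$ exhaust $\coh^*(X)_{\chi^{-1}}$. Hence $[P]_\chi$ is a multiple of $u\,\Theta_d(L)$.

By \eqref{eq:norm}, the restriction of $u$ to $P$ is nonzero. So $u_\chi$ exists and is unique. By \eqref{eq:ThetaP} we have $\int_Pu_\chi\Theta_d(L)=(-1)^{n-1}$. Comparing with \eqref{eq:norm}, we conclude that $[P]_\chi=\frac1nu_\chi\Theta_d(L)$.
\end{proof}

\begin{cor}\label{cor:norm}
Let $\chi$ be a character of $\Gamma/\Gamma_P$ of order $d$, and let $r=n/d$. For all $\omega\in\coh^2(X)$ we have
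$$\int_Xu_\chi\bar u_\chi\,\omega^{2r-2}=(-1)^{n-r}\,n\,d^{r-1}(2r-3)!!\,q(\omega)^{r-1}\,.$$
This determines $u_\chi$, without reference to $P$, up to a factor of absolute value one.
\end{cor}
\begin{proof}
Theorem \ref{tw:main} and \eqref{eq:norm} give $\int_Xu_\chi\bar u_\chi\Theta_d(L)^2=(-1)^{n-1}n$. Deform $X$ to the variety of Section \ref{s:eigen}, and use the spin group to move $L$ to the class of Example \ref{ex:model}. There $\int_Y\Theta_d(L)^2=(-1)^{r-1}r$, by Lemma \ref{lem:Theta} for $r\ge3$ and directly for $r\le2$. So the constant of Corollary \ref{cor:uu} for the class $u_\chi$ is $(-1)^{n-r}d$. By \eqref{eq:BB} and \eqref{eq:iota}, restriction to $Y$ multiplies $q$ by $d$. It remains to apply the Fujiki relation on $Y$.
\end{proof}

\begin{ex}
We have $\sqrt{\td_X}=1+c_2/24+\cdots$. In dimension four, the case treated in \cite{HT13}, the formula reads
$$[P]=\frac{L^2}6+\frac{c_2}{72}+\frac13\sum_{\chi\ne1}u_\chi\,.$$
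In dimension six it reads
$$[P]=\frac{L^3}{24}+\frac{L\,c_2}{96}+\frac L8\sum_{d(\chi)=2}u_\chi+\frac14\sum_{d(\chi)=4}u_\chi\,.$$
\end{ex}

\appendix
\section{Arithmetic of Clifford multiplication}

The lattice $\coh_1(B;\ZZ)=\coh_1(A;\ZZ)\oplus\coh^1(A;\ZZ)$ acts on $\coh^*(A;\ZZ)=\Lambda^*\coh^1(A;\ZZ)$ by contraction and exterior multiplication. For an even class $u$, the map $x\mapsto x\cdot u$ induces a homomorphism of real tori
$$\coh_1(B;\RR/\ZZ)\to\coh^{odd}(A;\RR/\ZZ)\,.$$
This is the map $\varphi_u$ of Section \ref{s:moduli}. It makes sense for every $u\in\coh^{ev}(A;\ZZ)$, algebraic or not.

\begin{pro}\label{pro:Cl}
\leavevmode
\begin{enumerate}
\item If $(u,u)\ne0$, then $\ker\varphi_u$ is finite.
\item If $w\ne0$ is isotropic, then $\ker\varphi_w$ has real dimension four. It is connected if $w$ is primitive.
\item If $w_1,w_2$ are primitive and isotropic with $(w_1,w_2)=n>0$, then $\ker\varphi_{w_1}\cap\ker\varphi_{w_2}$ has order $n^2$.
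\end{enumerate}
\end{pro}
\begin{proof}
Consider the exponentials of multiplication by an integral two-form and of contraction with an integral bivector. They are automorphisms of $\coh^*(A;\ZZ)$ which normalize the action of $\coh_1(B;\ZZ)$. On $\coh^{ev}(A;\ZZ)\simeq U^{\oplus4}$ they act as the Eichler transvections of the hyperbolic plane $\coh^0\oplus\coh^4$. By Eichler's criterion \cite[Proposition 3.3]{GHS}, the group they generate is transitive on primitive vectors of a given square.

For (1) we may therefore take $u=(1,0,k)$ with $k\ne0$. Then $\ker\varphi_u\simeq(\ZZ/k)^4$. For (2) we may take $w$ to be a multiple of $(0,0,1)$. The kernel for $(0,0,1)$ is $\coh^1(A;\RR/\ZZ)$.

For (3) take $w_2=(0,0,1)$, so that $w_1=(-n,\xi,k)$. Choose a basis of $\coh^1(A;\ZZ)$ in which $\xi=e\,x_1x_2+e'x_3x_4$, where $e$ divides $e'$. The group in question is
$$\{y\in\coh^1(A;\RR/\ZZ)\mid ny=0,\ y\wedge\xi=0\}\,,$$
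and its order is $\gcd(n,e)^2\gcd(n,e')^2$. Isotropy gives $ee'=\pm nk$, and primitivity gives $\gcd(n,e,k)=1$. Let $p$ be a prime dividing $n$. If $p$ does not divide $e$, then $e'$ is divisible by the full power of $p$ in $n$. If $p$ divides $e$, then it does not divide $k$, so $ee'$ and $n$ contain the same power of $p$. Hence $\gcd(n,e)\gcd(n,e')=n$.
\end{proof}

\begin{thebibliography}{LQW02b}

\bibitem[AV17]{AV} E.~Amerik and M.~Verbitsky. Morrison--Kawamata cone conjecture for hyperk\"ahler manifolds. {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 50, 2017.

\bibitem[Bak17]{Bak} B.~Bakker. A classification of Lagrangian planes in holomorphic symplectic varieties. {\em J. Inst. Math. Jussieu}, 16, 2017.

\bibitem[Bar01]{Bar} V.~Baranovsky. The variety of pairs of commuting nilpotent matrices is irreducible. {\em Transform. Groups}, 6, 2001.

\bibitem[Bea83]{Bea} A.~Beauville. Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle. {\em J. Differential Geom.}, 18, 1983.

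\bibitem[Bec23]{Bec1} T.~Beckmann. Derived categories of hyper-K\"ahler manifolds: extended Mukai vector and integral structure. {\em Compos. Math.}, 159, 2023.

\bibitem[Bec25]{Bec2} T.~Beckmann. Atomic objects on hyper-K\"ahler manifolds. {\em J. Algebraic Geom.}, 34, 2025.

\bibitem[BJ14]{BJ} B.~Bakker and A.~Jorza. Lagrangian 4-planes in holomorphic symplectic varieties of $K3^{[4]}$-type. {\em Cent. Eur. J. Math.}, 12, 2014.

\bibitem[BM14]{BM} A.~Bayer and E.~Macr\`i. Projectivity and birational geometry of Bridgeland moduli spaces. {\em J. Amer. Math. Soc.}, 27, 2014.

\bibitem[BNS11]{BNS} S.~Boissi\`ere, M.~Nieper-Wi{\ss}kirchen, and A.~Sarti. Higher dimensional Enriques varieties and automorphisms of generalized Kummer varieties. {\em J. Math. Pures Appl.}, 95, 2011.

\bibitem[Bou01]{Bou} S.~Boucksom. Le c\^one k\"ahl\'erien d'une vari\'et\'e hyperk\"ahl\'erienne. {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 333, 2001.

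\bibitem[Bri08]{Bri} T.~Bridgeland. Stability conditions on $K3$ surfaces. {\em Duke Math. J.}, 141, 2008.

\bibitem[EGL01]{EGL} G.~Ellingsrud, L.~G\"ottsche, and M.~Lehn. On the cobordism class of the Hilbert scheme of a surface. {\em J. Algebraic Geom.}, 10, 2001.

\bibitem[FLZ22]{FLZ} L.~Fu, C.~Li, and X.~Zhao. Stability manifolds of varieties with finite Albanese morphisms. {\em Trans. Amer. Math. Soc.}, 375, 2022.

\bibitem[GHS09]{GHS} V.~Gritsenko, K.~Hulek, and G.~K. Sankaran. Abelianisation of orthogonal groups and the fundamental group of modular varieties. {\em J. Algebra}, 322, 2009.

\bibitem[Gra62]{Gra} H.~Grauert. \"Uber Modifikationen und exzeptionelle analytische Mengen. {\em Math. Ann.}, 146, 1962.

\bibitem[GS93]{GS} L.~G\"ottsche and W.~Soergel. Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces. {\em Math. Ann.}, 296, 1993.

\bibitem[HHT12]{HHT} D.~Harvey, B.~Hassett, and Y.~Tschinkel. Characterizing projective spaces on deformations of Hilbert schemes of K3 surfaces. {\em Comm. Pure Appl. Math.}, 65, 2012.

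\bibitem[HT09]{HT09} B.~Hassett and Y.~Tschinkel. Moving and ample cones of holomorphic symplectic fourfolds. {\em Geom. Funct. Anal.}, 19, 2009.

\bibitem[HT10]{HT10} B.~Hassett and Y.~Tschinkel. Intersection numbers of extremal rays on holomorphic symplectic varieties. {\em Asian J. Math.}, 14, 2010.

\bibitem[HT13]{HT13} B.~Hassett and Y.~Tschinkel. Hodge theory and Lagrangian planes on generalized Kummer fourfolds. {\em Mosc. Math. J.}, 13, 2013.

\bibitem[HTh03]{HaTh} T.~Hausel and M.~Thaddeus. Mirror symmetry, Langlands duality, and the Hitchin system. {\em Invent. Math.}, 153, 2003.

\bibitem[Kal06]{Kal} D.~Kaledin. Symplectic singularities from the Poisson point of view. {\em J. Reine Angew. Math.}, 600, 2006.

\bibitem[LL97]{LL} E.~Looijenga and V.~Lunts. A Lie algebra attached to a projective variety. {\em Invent. Math.}, 129, 1997.

\bibitem[LQW02a]{LQW1} W.-P. Li, Z.~Qin, and W.~Wang. Vertex algebras and the cohomology ring structure of Hilbert schemes of points on surfaces. {\em Math. Ann.}, 324, 2002.

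\bibitem[LQW02b]{LQW2} W.-P. Li, Z.~Qin, and W.~Wang. Hilbert schemes and $\mathcal W$ algebras. {\em Int. Math. Res. Not.}, no.~27, 2002.

\bibitem[Mar23]{Mar1} E.~Markman. The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians. {\em J. Eur. Math. Soc.}, 25, 2023.

\bibitem[Mar24]{Mar2} E.~Markman. Stable vector bundles on a hyper-K\"ahler manifold with a rank 1 obstruction map are modular. {\em Kyoto J. Math.}, 64, 2024.

\bibitem[Mon15]{Mon} G.~Mongardi. A note on the K\"ahler and Mori cones of hyperk\"ahler manifolds. {\em Asian J. Math.}, 19, 2015.

\bibitem[Muk78]{Muk} S.~Mukai. Semi-homogeneous vector bundles on an abelian variety. {\em J. Math. Kyoto Univ.}, 18, 1978.

\bibitem[MW15]{MW} G.~Mongardi and M.~Wandel. Induced automorphisms on irreducible symplectic manifolds. {\em J. Lond. Math. Soc.}, 92, 2015.

\bibitem[MYY18]{MYY} H.~Minamide, S.~Yanagida, and K.~Yoshioka. The wall-crossing behavior for Bridgeland's stability conditions on abelian and K3 surfaces. {\em J. Reine Angew. Math.}, 735, 2018.

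\bibitem[Nak99]{Nak} H.~Nakajima. {\em Lectures on Hilbert schemes of points on surfaces}. American Mathematical Society, 1999.

\bibitem[Nie03]{Nie} M.~Nieper. Hirzebruch--Riemann--Roch formulae on irreducible symplectic K\"ahler manifolds. {\em J. Algebraic Geom.}, 12, 2003.

\bibitem[Nik80]{Nik} V.~V. Nikulin. Integral symmetric bilinear forms and some of their applications. {\em Math. USSR Izv.}, 14, 1980.

\bibitem[NW09]{NW} M.~Nieper-Wi{\ss}kirchen. Twisted cohomology of the Hilbert schemes of points on surfaces. {\em Doc. Math.}, 14, 2009.

\bibitem[Obe22]{Obe} G.~Oberdieck. Lagrangian planes in hyperk\"ahler varieties of $K3^{[n]}$-type. Preprint, 2022.

\bibitem[Son22]{Song} J.~Song. {\em Geometry of hyperk\"ahler manifolds}. PhD thesis, Universit\'e Paris Cit\'e, 2022.

\bibitem[Ver96]{Ver} M.~Verbitsky. Cohomology of compact hyper-K\"ahler manifolds and its applications. {\em Geom. Funct. Anal.}, 6, 1996.

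\bibitem[Voi92]{Voi} C.~Voisin. Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes. In {\em Complex projective geometry}. Cambridge University Press, 1992.

\bibitem[Yos01]{Yos1} K.~Yoshioka. Moduli spaces of stable sheaves on abelian surfaces. {\em Math. Ann.}, 321, 2001.

\bibitem[Yos16]{Yos2} K.~Yoshioka. Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface. {\em Adv. Stud. Pure Math.}, 69, 2016.

\end{thebibliography}

\end{document}
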